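\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sine$_\beta$ statistics determine the decay profile of\\ a one-dimensional random Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $[0,L]$ whose potential is a Markovian noise multiplied by an envelope, which may depend on $L$ and need not be monotone. We prove that (1) along any given sequence of lengths, the level statistics converge to Sine$_\beta$ if and only if the rescaled variance profile approaches $\frac2\beta\frac{dt}t$ or its mirror image, and (2) for every locally finite profile, the law of the limiting point process determines the law of a random partition of the unit interval built from the profile. The first result, deduced from the second, extends Nakano's theorem on critically decaying potentials and gives its converse.
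\end{abstract}

\section{Introduction}

The bulk limits of the circular and Gaussian beta ensembles were described by SDEs in the works of Killip--Stoiciu \cite{KS} and Valk\'o--Vir\'ag \cite{VV}. These limits also govern the eigenvalues of one-dimensional operators whose randomness decays at the critical rate $t^{-1/2}$. This was shown in \cite{KS} for CMV matrices and in \cite{KVV} for discrete Schr\"odinger operators. In the continuum, Kotani--Nakano \cite{KN} obtained the circular limit and Nakano \cite{N} the Gaussian limit for the same operator. Hence the two limits are a single process, $\Sine$ \cite{N}. Faster power decay gives the clock process \cite{KN}, and slower power decay gives the Poisson process \cite{KN2}. A coupling constant $L^{-1/2}$ gives Sch$_\tau$ \cite{KVV,N}, and Han \cite{H1} found further limits for envelopes lying between $L^{-1/2}$ and $t^{-1/2}$.

Each of these results starts from an envelope and computes the limit. Here we also go in the opposite direction and find all envelopes which lead to $\Sine$.

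\subsection{Motivation and set ups}

Let $(X_t)_{t\ge0}$ be Brownian motion on a compact connected Riemannian manifold $M$, with generator $\mathcal L=\frac12\triangle$, filtration $(\F_t)$ and any initial law. Let $dx$ be the normalized volume, and let $F\in C^\infty(M)$ be real, $F\not\equiv0$, with $\int_MF\,dx=0$. We consider
\[
H_L:=-\frac{d^2}{dt^2}+a_L(t)F(X_t)\quad\text{on }L^2(0,L)
\]
with Dirichlet boundary conditions. The length $L$ tends to infinity along an arbitrary sequence. The envelope is subject to the following condition.

\medskip\noindent{\bf (A)} $a_L\in C^1[0,L]$ is real, $\sup_L\|a_L\|_\infty<\infty$, and
\[
\lim_{s\to\infty}\limsup_{L\to\infty}\Big(|a_L(L)|+\int_s^L|a_L'(t)|\,dt\Big)=0 .
\]
This covers both models of \cite{N}. Indeed it holds for $a_L=L^{-\alpha}$, $\alpha>0$, and for every fixed $C^1$ envelope $a$ with $a(t)\to0$ and $a'\in L^1$, in particular for every monotone one.

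Fix $E_0>0$ and put $\kappa:=\sqrt{E_0}$. With $E_n(L)$ the eigenvalues of $H_L$, set
\[
\xi_L:=\sum_{E_n(L)>0}\delta_{L(\sqrt{E_n(L)}-\kappa)} .
\]
Let $G_\kappa:=(\mathcal L+2i\kappa)^{-1}F$, $G_0:=\mathcal L^{-1}F$, and let $C(E_0):=\int_M|\nabla G_\kappa|^2dx$, $C(0):=\int_M|\nabla G_0|^2dx$. Both constants are positive. The localization length near $t$ is of order $a_L(t)^{-2}$, so the level statistics should depend only on the \emph{profile}
\[
\mu_L(dt):=\frac{C(E_0)}{4E_0}\,L\,a_L(Lt)^2\,dt,\qquad 0<t<1 .
\]
The question is whether different profiles can have the same statistics. Eigenvalues do not record positions, and a single spectrum does not determine a potential. Moreover the image $\mu^r$ of a profile $\mu$ under $t\mapsto1-t$ must give the same limit as $\mu$. For $\Sine$ this turns out to be the only ambiguity.

\subsection{Results for the Sine$_\beta$ limit}

We normalize $\Sine$ to have intensity $1/2\pi$. For a point process $\Lambda=\sum\delta_{\lambda_j}$ we write $\widetilde\Lambda=\sum\delta_{\lambda_j/2}$.

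\begin{theorem}\label{main}
Assume {\rm(A)} and let $\beta>0$. Then $\xi_L\stackrel d\to\widetilde{\rm Sine}_\beta$ if and only if every subsequence has a further subsequence along which $\mu_L$ converges vaguely on $(0,1)$ to
\[
\frac2\beta\,\frac{dt}t\qquad\text{or to}\qquad\frac2\beta\,\frac{dt}{1-t}.
\]
\end{theorem}

\begin{corollary}\label{fixed}
Let $a_L=a\in C^1[0,\infty)$ with $a(t)\to0$ and $a'\in L^1$. Put $c:=8E_0/(\beta C(E_0))$.

\noindent{\rm(1)} $\xi_L\stackrel d\to\widetilde{\rm Sine}_\beta$ as $L\to\infty$ through all real values if and only if
\[
\lim_{L\to\infty}\int_L^{rL}a(t)^2dt=c\log r\quad\text{for every }r>1 .
\]
{\rm(2)} If $a$ is nonincreasing and $L_j\to\infty$, then $\xi_{L_j}\stackrel d\to\widetilde{\rm Sine}_\beta$ if and only if $L_j\,a(L_jt)^2\to c/t$ for every $t\in(0,1)$.
\end{corollary}

\begin{remark}
The theorem of \cite{N} is the sufficiency part for smooth decreasing $a$ with $a(t)\sim t^{-1/2}$. By (2), this asymptotic condition is necessary among decreasing envelopes. For example, if $a(t)^2=(2+\sin\log t)/t$ for large $t$, no sequence of lengths gives a $\Sine$ limit. On the other hand, $a(t)=\sqrt2\,t^{-1/2}\sin t^{1/3}$ gives the same limit as $t^{-1/2}$. The second profile in Theorem \ref{main} occurs for $a_L(t)=\sqrt c\,(L+\sqrt L-t)^{-1/2}$.
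\end{remark}

\subsection{Results for general profiles}

Let $\mu$ be a finite measure on $I=[t_0,t_1]$. For $0\le u\le u_1:=|I|+\mu(I)$ put
\[
\tau(u):=\inf\{t\in I:\ t-t_0+\mu([t_0,t])\ge u\},\qquad m(u):=u-(\tau(u)-t_0).
\]
Both functions are continuous and nondecreasing, and $\mu$ is the image of $dm$ under $\tau$. Atoms of $\mu$ correspond to the maximal intervals on which $\tau$ is constant, which we call \emph{flat pieces}. Let $W$ be a continuous complex Gaussian martingale with $\langle W,W\rangle=0$ and $\langle W,\overline W\rangle=m$, and solve
\begin{equation}\label{SDE}
d\alpha(\lambda)=\lambda\,d\tau+2\Re\big[(e^{i\alpha(\lambda)}-1)\,dW\big],\qquad\alpha_0(\lambda)=0 .
\end{equation}
With $\vartheta$ independent and uniform on $[0,2\pi)$, let $\Lambda_{\mu,I}$ be the point process of those $\lambda\in\R$ for which $\alpha_{u_1}(\lambda)\in\vartheta+2\pi\Z$.

If $\mu$ is a Radon measure on $(0,1)$, we apply this to its restriction to $I_\eps:=[\eps,1-\eps]$. The endpoints of $I_\eps$ are always chosen not to be atoms.

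\begin{theorem}\label{limit}
Let $\mu$ be a Radon measure on $(0,1)$.

\noindent{\rm(1)} As $\eps\downarrow0$, $\Lambda_{\mu,I_\eps}$ converges in distribution to a point process $\Lambda_\mu$, and $\Lambda_{\mu^r}\stackrel d=\Lambda_\mu$. For $\mu=\frac2\beta\frac{dt}t$ it is $\Sine$.

\noindent{\rm(2)} Assume {\rm(A)}. If $\mu_L\to\mu$ vaguely and $\mu_L((0,1))\to\infty$, then $\xi_L\stackrel d\to\widetilde\Lambda_\mu$.
\end{theorem}

Next we define a random set $\mathcal C_\mu\subset(0,1)$. Let $\mu_c$ be the continuous part of $\mu$, and take a Poisson process with intensity $2\mu_c$. Add each atom of $\mu$ independently with probability $2w/(1+w)$, where $w\in(0,1)$ is the function of its mass defined after (\ref{babs}). Let $\ell_1\ge\ell_2\ge\cdots$ be the lengths of the components of $(0,1)\setminus\mathcal C_\mu$, completed by zeros if necessary.

\begin{theorem}\label{partition}
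For every Radon measure $\mu$ on $(0,1)$, the law of $\Lambda_\mu$ determines the law of $(\ell_i)_{i\ge1}$.
\end{theorem}

For $\Sine$ this partition has the Poisson--Dirichlet law with parameter $4/\beta$ (see \cite{Ar}). We will not need this fact.

\begin{theorem}\label{unique}
Let $\mu,\mu'$ be Radon measures on $(0,1)$ with $\Lambda_\mu\stackrel d=\Lambda_{\mu'}$.

\noindent{\rm(1)} If $\mu'$ has no atoms, then $\mu+\mu^r=\mu'+\mu'^r$.

\noindent{\rm(2)} If $\mu'=\frac2\beta\frac{dt}t$, then $\mu=\mu'$ or $\mu=\mu'^r$.

\noindent{\rm(3)} If both have continuous nonincreasing densities, then $\mu=\mu'$.
\end{theorem}

\begin{remark}
We do not know whether $\Lambda_\mu$ determines every $\mu$ up to reflection. Envelopes that oscillate too fast to satisfy (A) are not treated.
\end{remark}

The proof of Theorem \ref{limit} follows the scheme of \cite{KS,KN,N}, based on the relative Pr\"ufer phase. The integration by parts of \cite{KU,KN}, iterated finitely often in \cite{KN2}, is replaced by an exact solution of a Poisson equation. An exact drift identity for the discrete Anderson model appears in \cite{H2}.

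For Theorem \ref{partition} we use the entire function whose zeros form the point process, as in \cite{VV2}. A geometric mean of its values, averaged against one complex conjugate value, satisfies a closed linear system. The difficulty is that $\mu$ may have infinite mass near $0$ and $1$, so that this function has no preferred normalization. We normalize it at a distant point $iY$ and show that the two ends are then negligible, uniformly in $\mu$. The weight that we use is of the circular Jacobi type studied in \cite{LV}. A relation between characteristic polynomials of the circular ensemble and the Ewens sampling formula was found in \cite{NPS}.

Section 2 collects the basic tools. Theorem \ref{limit} is proved in Section 3 and Theorem \ref{partition} in Section 4. Section 5 contains the proofs of Theorems \ref{unique} and \ref{main}. The Poisson equation is solved in the Appendix. The letter $C$ stands for constants whose values are immaterial.

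\section{Preparation}

\subsection{Pr\"ufer phases}

Let $x_t$ solve the eigenvalue equation at energy $E_0+\kappa\lambda/L$ with $x_0=0$. Write $(x_t,x_t'/\kappa)=r_t(\sin\frac{\ph_t}2,\cos\frac{\ph_t}2)$ with $\ph_0=0$. Then $\ph_t=\ph_t(\lambda)$ satisfies
\begin{equation}\label{prufer}
\ph'=2\kappa+\Big(\frac\lambda L-\frac{a_L(t)F(X_t)}\kappa\Big)(1-\cos\ph).
\end{equation}
Put $\zeta_L:=\sum_n\delta_{L(E_n(L)-E_0)/\kappa}$. By Sturm's oscillation theorem,
\begin{equation}\label{sturm}
\zeta_L((\lambda,\lambda'])=\lfloor\ph_L(\lambda')/2\pi\rfloor-\lfloor\ph_L(\lambda)/2\pi\rfloor .
\end{equation}
An atom $x$ of $\xi_L$ corresponds to the atom $2x+x^2/(\kappa L)$ of $\zeta_L$. Hence $\xi_L\stackrel d\to\widetilde\Lambda$ if and only if $\zeta_L\stackrel d\to\Lambda$.

By a \emph{solution on $[s,L]$} we mean a solution of (\ref{prufer}) with an $\F_s$-measurable value at $s$. The parameter $\lambda$ stays in a bounded set. We write
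\[
\alpha_t(\lambda):=\ph_t(\lambda)-\ph_t(0),\qquad\alpha^s_t(\lambda):=\ph^s_t(\lambda)-\ph_t(0),
\]
where $\ph^s(\lambda)$ is the solution on $[s,L]$ which starts from $\ph_s(0)$. Let $\mathbf T:=\R/2\pi\Z$.

\begin{lemma}\label{corrector}
For small real $a$ there are $\Omega(a)\in\R$ and a real $h_a\in C^2(M\times\mathbf T)$, analytic in $a$, such that
\begin{gather}
\mathcal Lh_a+\Big(2\kappa-\frac{aF}\kappa(1-\cos\ph)\Big)(1+\partial_\ph h_a)=\Omega(a),\label{poisson}\\
h_a=\frac a\kappa\big(G_0-\Re(e^{i\ph}G_\kappa)\big)+O(a^2)\quad\text{in }C^2.\label{hexp}
\end{gather}
\end{lemma}

The proof is given in the Appendix. In the next two lemmas, $o(1)$ is bounded by a deterministic null sequence, uniformly in $t$ and in the initial values.

\begin{lemma}\label{mart}
Let $s=s_L\to\infty$ and let $\ph$ be a solution on $[s,L]$. Then
\[
\ph_t=\ph_s+\int_s^t\Omega(a_L(u))\,du+\lambda\frac{t-s}L+\int_s^t\nabla h_{a_L(u)}(X_u,\ph_u)\,dX_u+o(1),
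\]
where the last integral is an It\^o integral and is a martingale.
\end{lemma}

\begin{proof}
By (A), $\delta_L:=\sup_{[s,L]}|a_L|+\int_s^L|a_L'|+L^{-1}\to0$. Apply It\^o's formula to $\ph_t+h_{a_L(t)}(X_t,\ph_t)$. By (\ref{poisson}), the drift is
\[
\Omega(a_L)+\frac\lambda L(1-\cos\ph)(1+\partial_\ph h)+a_L'\,\partial_ah .
\]
The boundary values of $h$, and the integrals of the terms containing $\partial_\ph h$ and $\partial_ah$, are $O(\delta_L)$. Finally $(\sin\ph)'=2\kappa\cos\ph+O(\delta_L)$, so $L^{-1}\int_s^t\cos\ph=O(\delta_L)$.
\end{proof}

\begin{lemma}\label{diff}
Let $\ph^1,\ph^2$ be solutions on $[s,L]$ with parameters $\lambda_1\le\lambda_2$. Suppose that either $s=s_L\to\infty$, or $s=0$ and both start from $0$. Put $\Delta:=\ph^2-\ph^1$ and $\lambda:=\lambda_2-\lambda_1$.

\noindent{\rm(1)} An inequality $\Delta\ge2\pi k$, $k\in\Z$, persists once it holds. If $\lambda=0$, so does $\Delta\le2\pi k$.

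\noindent{\rm(2)} $\Delta_t=\Delta_s+\lambda(t-s)/L+N_t+o(1)$, where $N$ is a martingale with $N_s=0$ and $\langle N\rangle_L\le C\mu_L((0,1))$. The constant $C$ does not depend on $\lambda_1,\lambda_2$.

\noindent{\rm(3)} If $\Delta_s=0$, then
\[
\E\Big[\min\Big(1,\frac{\Delta_t}{2\pi}\Big)\,\Big|\,\F_s\Big]\ge\frac\lambda{2\pi}\,\frac{t-s}L\Big(1-\frac\lambda{2\pi}\Big)-o(1).
\]
\end{lemma}

\begin{proof}
(1) is the comparison theorem for (\ref{prufer}). For $s\to\infty$, (2) follows from Lemma \ref{mart}. For $s=0$, Gronwall's inequality gives $\Delta=o(1)$ on $[0,\sqrt{\log L}]$, and Lemma \ref{mart} applies afterwards.

For (3), stop at the first time $\Delta$ reaches $2\pi$. Conditionally on $\F_s$, (1) and (2) give
\[
\E(\Delta_t-2\pi)^+\le\lambda\,\P(\Delta_t\ge2\pi)+o(1)\le\frac\lambda{2\pi}\E\Delta_t+o(1),
\]
while $\E\Delta_t=\lambda(t-s)/L+o(1)$.
\end{proof}

\subsection{Transfer matrices of the limit}

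Let $\mu$ be finite on $I$, $|I|>0$, with $\tau,m,W$ as in Subsection 1.3. For $z\in\mathbf C$ let
\[
dT_u(z)=\begin{pmatrix}iz\,d\tau&dW\\ d\overline W&0\end{pmatrix}T_u(z),\qquad T_0(z)=1,\qquad T(z):=T_{u_1}(z).
\]
The matrix $T_u(0)^{-1}T_u(z)$ solves an ordinary differential equation whose coefficient is linear in $z$. So $T(z)$ is entire of exponential type. By It\^o's formula each moment of $\|T(z)\|$ is bounded in terms of $\mu(I)$, uniformly in $\Im z\ge0$. We use two symmetries. First, by uniqueness of solutions,
\begin{equation}\label{conj}
\overline{T(\bar z)}=e^{-iz|I|}\begin{pmatrix}0&1\\1&0\end{pmatrix}T(z)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Second, the transpose of $T$ has the law of the transfer matrix of the reflected measure. Indeed, transposing the Euler products which approximate $T$ reverses their order and exchanges $W$ with $\overline W$.

Let $y=\Im z\ge0$ and $(\Phi,\Phi^*)^{\mathsf T}=T_u(z)(b_0,1)^{\mathsf T}$ with $|b_0|\le1$. For $D:=|\Phi^*|^2-|\Phi|^2$, It\^o's formula gives
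\begin{equation}\label{D}
dD=2y|\Phi|^2d\tau-D\,dm .
\end{equation}
Hence $b:=\Phi/\Phi^*$ satisfies $|b|\le1$, and $|b_{u_1}|<1$ if $y>0$. Moreover
\begin{gather}
d\log\Phi^*=b\,d\overline W,\qquad db=izb\,d\tau-b\,dm+dW-b^2d\overline W,\label{b}\\
d|b|^2=-2y|b|^2d\tau+(1-|b|^2)^2dm+2(1-|b|^2)\Re(\bar b\,dW).\label{babs}
\end{gather}
For an atom of mass $m_0$ we define $w:=\E|b|^2$, where $b$ solves (\ref{b}) across the corresponding flat piece, starting from $0$. By (\ref{D}) and (\ref{babs}), $0<w<1$ and $w\le m_0$.

Let $\eta,\eta'$ be independent and uniform on the unit circle, and put
\[
A(z):=(\eta',1)\,T(z)\,(\eta,1)^{\mathsf T}.
\]

\begin{lemma}\label{secular}
{\rm(1)} The zeros $\lambda_j$ of $A$ are real and simple, and are distributed as $\Lambda_{\mu,I}$. In particular the law of $\Lambda_{\mu,I}$ is invariant under reflection of $\mu$.

\noindent{\rm(2)} For $\Im v>0$,
\[
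\frac{A(z)}{A(v)}=e^{i|I|(z-v)/2}\lim_{R\to\infty}\prod_{|\lambda_j|\le R}\frac{\lambda_j-z}{\lambda_j-v}.
\]
{\rm(3)} The number of zeros between $0$ and $\lambda$ has mean $|\lambda||I|/2\pi$ and variance at most $|\lambda||I|/2\pi$.
\end{lemma}

\begin{proof}
(1) Take $b_0=\eta$. Then $A=\Phi^*(1+\eta'b)$ has no zeros for $\Im z>0$. By (\ref{conj}), a constant multiple of $e^{-iz|I|/2}A(z)$ is real on $\R$, so all zeros are real.

For real $\lambda$ we have $b=e^{i\phi(\lambda)}$ with $d\phi=\lambda\,d\tau+2\Im(e^{-i\phi}dW)$. At time $u_1$ we have $\partial_\lambda\phi>0$, because $|b|<1$ in the upper half-plane. The difference $\phi(\lambda)-\phi(0)$ solves (\ref{SDE}) with $W$ replaced by $i\int e^{i\phi(0)}d\overline W$, which has the same law. Since $\eta'$ is uniform, the zeros are distributed as $\Lambda_{\mu,I}$. Transposition gives the last assertion.

(2) As $\sup_{x\in\R}\E|A(x)|^2<\infty$, we have $\int\log^+|A(x)|(1+x^2)^{-1}dx<\infty$ a.s. So $A$ is in the Cartwright class. A Cartwright function $f$ with real zeros which is real on $\R$ and has $f(0)\ne0$ equals $f(0)\lim_R\prod_{|\lambda_j|\le R}(1-z/\lambda_j)$ \cite[Lecture 17]{L}. This gives (2).

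(3) Let $\lambda>0$; the other case is symmetric. Put $x=\alpha(\lambda)/2\pi$, so that $\E x_u=\lambda(\tau(u)-t_0)/2\pi$. Given $x_{u_1}$, the number of zeros has mean $x_{u_1}$ and second moment $q(x_{u_1})$, where $q$ interpolates $x^2$ linearly between the integers. By comparison, $x$ never falls below an integer it has reached. Hence $dq(x)=(2\lfloor x\rfloor+1)dx$, and
\[
\E q(x_{u_1})\le\frac\lambda{2\pi}\int(2\E x_u+1)\,d\tau=\Big(\frac{\lambda|I|}{2\pi}\Big)^2+\frac{\lambda|I|}{2\pi}.\qedhere
\]
\end{proof}

\section{Convergence of the level statistics}

\subsection{Derivation of the SDE}

\begin{proposition}\label{window}
Let $s_L\le t_L\le L$ and $s_L\to\infty$. Suppose that $[s_L/L,t_L/L]$ converges to an interval $I$, possibly a point. Suppose also that the restriction of $\mu_L$ to $[s_L/L,t_L/L]$ converges weakly to a finite measure $\mu$. Let $\ph^1,\dots,\ph^k$ be solutions on $[s_L,L]$ with parameters $\lambda_1,\dots,\lambda_k$, and put
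\[
\alpha^{(j)}_t:=\ph^j_t-\ph_t(0),\qquad\psi_t:=\ph_t(0)-\ph_{s_L}(0)-\int_{s_L}^t\Omega(a_L(u))\,du .
\]
Let $Z_L$ be $\F_{s_L}$-measurable, and assume that $(Z_L,(\alpha^{(j)}_{s_L})_j)$ converges in distribution to $(Z,(\alpha^{(j)}_0)_j)$. Then
\[
\big(Z_L,(\alpha^{(j)}_{t_L})_j,\psi_{t_L}\big)\stackrel d\to\big(Z,(\alpha^{(j)}_{u_1})_j,\,2\Re W_{u_1}+c_0B_{\mu(I)}\big).
\]
Here $\alpha^{(j)}$ solves the equation in (\ref{SDE}) with $\lambda=\lambda_j$ and initial value $\alpha^{(j)}_0$. The process $B$ is a Brownian motion, $c_0^2=4C(0)/C(E_0)$, and $W$, $B$ and the initial data are independent.
\end{proposition}

\begin{proof}
Put $\ph^0=\ph(0)$, $\alpha^{(0)}=0$, and let $N^j$ be the martingale of Lemma \ref{mart} for $\ph^j$. By (\ref{hexp}),
\[
d\langle N^i,N^j\rangle=a_L^2\big(\Gamma_{ij}(X_t,\ph^0_t,\alpha_t)+O(|a_L|)\big)dt .
\]
Here $\Gamma_{ij}$ is smooth in $x$ and a trigonometric polynomial in its other variables. Its mean over $(x,\ph)\in M\times\mathbf T$ is
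\[
\overline\Gamma_{ij}(\alpha)=E_0^{-1}\Big(C(0)+\tfrac12C(E_0)\cos(\alpha^{(i)}-\alpha^{(j)})\Big).
\]
Solve $(\mathcal L+2\kappa\partial_\ph)K=\Gamma_{ij}-\overline\Gamma_{ij}$ as in the Appendix, and apply It\^o's formula to $a_L^2K(X_t,\ph^0_t,\alpha_t)$. With $\delta_L$ as in the proof of Lemma \ref{mart}, $(\ph^0)'-2\kappa$ and $\alpha'$ are $O(\delta_L)$, and $\int_{s_L}^{t_L}a_L^2$ is bounded. Therefore
\[
\int_{s_L}^ta_L^2(\Gamma_{ij}-\overline\Gamma_{ij})\,du=O(\delta_L)+\text{a martingale with bracket }O(\delta_L^2).
\]
So $\Gamma_{ij}$ may be replaced by $\overline\Gamma_{ij}$.

Now use the time $u$ of Subsection 1.3 for the restriction of $\mu_L$. The corresponding functions $\tau_L,m_L$ converge uniformly to $\tau,m$. The brackets are uniformly Lipschitz in $u$, so the processes are tight. In any limit, $\alpha^{(j)}-\lambda_j\tau$ and $\psi$ are continuous martingales for a filtration containing the initial data, with
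\begin{gather*}
d\langle\alpha^{(i)},\alpha^{(j)}\rangle=2\Re\big[(e^{i\alpha^{(i)}}-1)(e^{-i\alpha^{(j)}}-1)\big]dm,\\
d\langle\alpha^{(j)},\psi\rangle=2(\cos\alpha^{(j)}-1)\,dm,\qquad d\langle\psi\rangle=(2+c_0^2)\,dm .
\end{gather*}
This is the martingale problem of the stated system. The coefficients are Lipschitz, so its solution is unique.
\end{proof}

\subsection{Behavior of $\ph_L(0)$}

\begin{lemma}\label{uniform}
Suppose $\mu_L((0,1))\to\infty$. In every limit point of $(\ph_L(0)\bmod2\pi,(\alpha_L(\lambda_j))_{j\le k})$, the first coordinate is uniform and independent of the others.
\end{lemma}

\begin{proof}
Fix $K>0$ and choose $s_L$ with $\mu_L([s_L/L,1))=K$. Since the $a_L$ are uniformly bounded, $s_L\to\infty$. By Lemma \ref{diff}, $\E|\alpha_t(\lambda)|\le|\lambda|+o(1)$, so the relative phases are tight. Apply Proposition \ref{window} along a subsequence, with $t_L=L$ and
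\[
Z_L=\exp\Big(i\ph_{s_L}(0)+i\int_{s_L}^L\Omega(a_L(u))\,du\Big).
\]
Since $B$ is independent of all other variables, for $n\ne0$ and bounded continuous $f$ we get
\[
\limsup_L\big|\E\big[e^{in\ph_L(0)}f((\alpha_L(\lambda_j))_j)\big]\big|\le e^{-n^2c_0^2K/2}\|f\|_\infty .
\]
Let $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

Assume the hypotheses of (2). Let $f=\sum_{j=2}^kc_j1_{(\lambda_{j-1},\lambda_j]}$ with $c_j\ge0$ and $\lambda_1<\dots<\lambda_k$. For $x_1\le\dots\le x_k$ put
\[
Q(x):=\int_0^1\exp\Big(-\sum_{j=2}^kc_j\Big(\Big\lfloor s+\frac{x_j}{2\pi}\Big\rfloor-\Big\lfloor s+\frac{x_{j-1}}{2\pi}\Big\rfloor\Big)\Big)ds .
\]
This function is Lipschitz and is unchanged when a constant is added to all $x_j$. The hyperplanes $x_j-x_i\in2\pi\Z$ cut its domain into cells. On each closed cell $Q$ is affine, since the cyclic order of the $x_j$ modulo $2\pi$ is fixed there. Write $Q(\alpha_t)$ for $Q((\alpha_t(\lambda_j))_j)$. By (\ref{sturm}) and Lemma \ref{uniform},
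\[
\E e^{-\zeta_L(f)}=\E Q(\alpha_L)+o(1).
\]

We first remove the right end. Let $t=(1-\eps)L$. Let $\hat\ph^j$ be the solution on $[t,L]$ with parameter $0$ which starts from $\ph_t(\lambda_j)$. By Lemma \ref{diff}(1), the vector $(\hat\ph^j-\ph(0))_j$ stays in any closed cell containing its initial value. Lemma \ref{diff}(2) then gives
\[
\E Q((\hat\ph^j_L-\ph_L(0))_j)=\E Q(\alpha_t)+o(1),\qquad\E|\ph_L(\lambda_j)-\hat\ph^j_L|=|\lambda_j|\eps+o(1).
\]
Thus $|\E Q(\alpha_L)-\E Q(\alpha_t)|\le C\eps+o(1)$.

Next we remove the left end. The difference $\alpha(\lambda)-\alpha^{\eps L}(\lambda)$ has constant sign on $[\eps L,L]$. By Lemma \ref{diff}, $\E|\alpha_t(\lambda)-\alpha^{\eps L}_t(\lambda)|=|\lambda|\eps+o(1)$. Applying Proposition \ref{window} to $\alpha^{\eps L}$ on $[\eps L,t]$, we obtain
\[
\limsup_L\big|\E e^{-\zeta_L(f)}-\E e^{-\Lambda_{\mu,I_\eps}(f)}\big|\le C\eps .
\]
So both Laplace transforms converge, as $L\to\infty$ and as $\eps\downarrow0$ respectively, to the same limit. Both families of point processes are tight. Their limit points have no fixed atoms, because $(\lambda,\lambda']$ contains a point with probability at most $(\lambda'-\lambda)/2\pi+o(1)$. This proves (2), together with the existence of $\Lambda_\mu$ for every $\mu$ that occurs in (2).

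Every Radon measure does occur. Choose smooth positive densities $g_n$ on $[0,1]$ which converge vaguely to $\mu$ and satisfy $\int g_n\to\infty$. Define $a_L>0$ by $\mu_L=g_n\,dt$, where $n=n(L)\to\infty$ so slowly that (A) holds. The reflection invariance follows from Lemma \ref{secular}(1).

Finally let $\mu=\frac2\beta\frac{dt}t$. By \cite{KS}, the limit of the circular ensemble is $\{\lambda:\Psi_1(\lambda)\in\vartheta+2\pi\Z\}$. Here $\Psi$ is the solution on $(0,1]$ of
\[
d\Psi=\lambda\,dt+\frac2{\sqrt{\beta t}}\Im\big[(e^{i\Psi}-1)(dB_1+i\,dB_2)\big]
\]
with $\lambda\Psi_t\ge0$ and $\E\Psi_t=\lambda t$. By \cite{N} this limit is $\Sine$. The equation has the same law as (\ref{SDE}). The solution started from $0$ at time $\eps$ differs from $\Psi$ by a martingale of constant sign with mean $\lambda\eps$. Hence $\Lambda_\mu=\Sine$.\qed

\section{Recovery of the partition}

\subsection{A priori estimate}

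The following bound does not depend on the mass of $\mu$. This is what allows arbitrary behavior of the profile at the two ends.

\begin{lemma}\label{apriori}
Let $\mu$ be finite on $I$, and let $(\Phi(z),\Phi^*(z))^{\mathsf T}=T(z)(\eta,1)^{\mathsf T}$. For $\Im z\ge0$ and $Y=\Im v>0$,
\[
\E\frac{\Phi^*(z)}{\Phi^*(v)}=1,\qquad\E\Big|\frac{\Phi^*(z)}{\Phi^*(v)}\Big|^2\le\exp\Big(\frac{|I|\,|z-v|^2}{2Y}\Big).
\]
\end{lemma}

\begin{proof}
Let $f=\Phi^*(z)/\Phi^*(v)$ at time $u$. By (\ref{b}), $df=f\,(b(z)-b(v))\,d\overline W$. So $f$ is a martingale, and $|f|^2$ has drift $|f|^2|b(z)-b(v)|^2dm$.

By Fatou's lemma we may assume $y=\Im z>0$. At each time, $b$ is a holomorphic map from the upper half-plane to the closed disc. The Schwarz--Pick lemma gives
\[
|b(z)-b(v)|^2\le\varsigma\,(1-|b(z)|^2)(1-|b(v)|^2),\qquad\varsigma:=\frac{|z-v|^2}{4yY}.
\]
Put $V:=|f|^2(1-|b(z)|^2)=D(z)/|\Phi^*(v)|^2$. By (\ref{D}) and (\ref{b}), the drift of $V$ is
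\[
2y|f|^2|b(z)|^2d\tau-V(1-|b(v)|^2)\,dm .
\]
Hence the drift of $|f|^2+\varsigma V$ is at most $2y\varsigma|f|^2d\tau$. Its initial value is $1$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Moments in the bulk}

In this subsection $\mu$ is finite on $I$ and has no atoms at the endpoints. On each flat piece let $b^\infty$ solve (\ref{b}), starting from $0$. Let $b^\infty=0$ elsewhere, and put
\[
T_\infty:=\exp\int_0^{u_1}b^\infty d\overline W .
\]
If $\mu$ has no atoms, then $T_\infty=1$.

\begin{lemma}\label{far}
As $Y\to\infty$, the reciprocal of $(b^+,1)T(iY)(b^-,1)^{\mathsf T}$ converges to $T_\infty^{-1}$ in every $L^p$, $p<\infty$, uniformly in $|b^\pm|\le1$.
\end{lemma}

\begin{proof}
Let $b$ solve (\ref{b}) with $z=iY$ and $b_0=b^-$. The quantity to be inverted is
\[
\exp\Big(\int b\,d\overline W\Big)(1+b^+b_{u_1}).
\]
By (\ref{babs}),
\[
\E|b_u|^2\le e^{-2Y(\tau(u)-t_0)}+\int_0^ue^{-2Y(\tau(u)-\tau(s))}dm(s).
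\]
This tends to $0$ whenever $u>0$ and $\tau(s)<\tau(u)$ for all $s<u$. That includes $u=u_1$ and the left endpoint of each flat piece. On a flat piece it follows that $b\to b^\infty$ in $L^2$, by continuity in the initial value. So $\int\E|b-b^\infty|^2dm\to0$, and we have convergence in probability, uniformly in $b^\pm$.

It remains to bound the moments. Those of $\exp(-\int b\,d\overline W)$ are bounded because $|b|\le1$. By (\ref{babs}), $x=1-|b|^2$ satisfies
\[
dx=2Y(1-x)\,d\tau+x\,dN,\qquad dN=-x\,dm-2\Re(\bar b\,dW).
\]
Let $\mathcal E$ be the stochastic exponential of $N$. Variation of constants gives
\[
x_{u_1}\ge(1-e^{-2Y|I|})\inf_s\mathcal E_{u_1}/\mathcal E_s .
\]
The right side has negative moments of all orders, bounded uniformly in $Y\ge1$ and $b^-$. Since $|1+b^+b_{u_1}|\ge x_{u_1}/2$, the proof is complete.
\end{proof}

Fix a probability vector $(p_1,\dots,p_k)$ and numbers $y_1,\dots,y_k\ge0$. Put $y_0=0$, $\pi_0=1/2$ and $\pi_j=p_j/2$. The set $\mathcal C_\mu$ cuts $I$ into finitely many intervals. Let $l_1,\dots,l_n$ be their lengths from left to right, and give them independent labels $\sigma_1,\dots,\sigma_n$ with law $(\pi_j)_{j=0}^k$.

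\begin{lemma}\label{moment}
Let $x\in\R$, let $|b_j^\pm|\le1$ for $0\le j\le k$, and let $\theta$ be independent and uniform on $[0,2\pi)$. Put
\[
B_j:=(e^{i\theta}b_j^+,1)\,T(x+iy_j)\,(b_j^-,1)^{\mathsf T},\qquad d_0^\pm:=1,\qquad d_j^\pm:=b_j^\pm\overline{b_0^\pm}\quad(j\ge1).
\]
Then
\[
\E\Big[|T_\infty|^{-2}\,\overline{B_0}\prod_{j=1}^kB_j^{p_j}\Big]=2\mathcal Z\,\E\Big[d^-_{\sigma_1}d^+_{\sigma_n}\prod_{i=1}^ne^{-y_{\sigma_i}l_i}\Big],
\]
where $\mathcal Z:=e^{\mu_c(I)}\prod_{\rm atoms}(1+w)$. The logarithm of $B_j=\Phi^*(1+e^{i\theta}b_j^+b)$ is taken to be $\int b\,d\overline W$ plus the principal logarithm of the second factor.
\end{lemma}

\begin{proof}
Let $b_j$ solve (\ref{b}) with $z=x+iy_j$, starting from $b_j^-$. Define
\[
\Pi_u:=\exp\Big(\int_0^u\Big(\sum_{j\ge1}p_jb_j-b^\infty\Big)d\overline W+\int_0^u\overline{(b_0-b^\infty)}\,dW\Big),
\]
and put $R_0:=\E\Pi$ and $R_j:=\E[\Pi\,b_j\overline{b_0}]$ for $j\ge1$. Initially $R_j=d_j^-$ for all $j\ge0$. Averaging over $\theta$ shows that the left side of the claim equals $2\sum_{j\ge0}\pi_jd_j^+R_j$ at time $u_1$.

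The $R_j$ are absolutely continuous in $u$. Put $S:=\sum_{j\ge1}p_jR_j$. Outside the flat pieces $b^\infty=0$, and It\^o's formula gives
\begin{equation}\label{closed}
dR_0=S\,dm,\qquad dR_j=-y_jR_j\,d\tau+(R_0+S-R_j)\,dm .
\end{equation}
To check this, use that $\prod_j(\Phi_j^*)^{p_j}$ has logarithmic differential $\sum p_jb_j\,d\overline W$, together with (\ref{b}) and
\[
d\overline{\Phi_0^*}=\overline{\Phi_0}\,dW,\qquad d\overline{\Phi_0}=-ix\overline{\Phi_0}\,d\tau+\overline{\Phi_0^*}\,d\overline W .
\]

Across a flat piece the transfer matrix does not depend on $z$. By (\ref{conj}), dividing it by its lower right entry gives a matrix of the form
\[
\begin{pmatrix}e^{i\chi}&e^{i\chi}\bar\gamma\\ \gamma&1\end{pmatrix}.
\]
That entry is exactly the factor by which $\exp\int b^\infty d\overline W$ is multiplied. The variable $\gamma$ is independent of the past and rotation invariant, with $|\gamma|<1$ and $\E|\gamma|^2=w$. Thus $\Pi$ and $\Pi b_j\overline{b_0}$ become $\Pi$ times
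\[
(1+\bar\gamma\overline{b_0})\prod_{i\ge1}(1+\gamma b_i)^{p_i}\qquad\text{and}\qquad\frac{(b_j+\bar\gamma)(\overline{b_0}+\gamma)}{1+\gamma b_j}\prod_{i\ge1}(1+\gamma b_i)^{p_i},
\]
respectively. Expand in $\gamma$ and average over its argument. The increments of $R_0$ and $R_j$ are found to be $wS$ and $w(R_0+S-R_j)$.

Put $\overline R:=\sum_{j\ge0}\pi_jR_j=(R_0+S)/2$. In the variable $t\in I$ we have proved that, for all $j\ge0$,
\[
dR_j=-y_jR_j\,dt+\big(2\overline R(t-)-R_j(t-)\big)\,d\Big(\mu_c+\sum_{\rm atoms}w\,\delta\Big).
\]
Divide by the factor $\mathcal Z$ accumulated up to $t$. The continuous part then replaces $R_j$ by $\overline R$ at rate $2\mu_c$, and an atom does so with probability $2w/(1+w)$. This is the equation for a label which is redrawn at each point of $\mathcal C_\mu$ and killed at rate $y_j$ while it equals $j$. Uniqueness for this linear equation gives the formula.
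\end{proof}

\subsection{Proof of Theorem \ref{partition}}

Fix $\delta\in(0,1/2)$ such that $\delta$ and $1-\delta$ are not atoms. Let $v=iY$ with $Y\ge1$.

\medskip\noindent{\it Step 1: factorization.}
For $\eps<\delta$ let $A_\eps$ be the function $A$ for $(\mu,I_\eps)$. Let $T^-,T,T^+$ be the independent transfer matrices of $[\eps,\delta]$, $I_\delta$ and $[1-\delta,1-\eps]$. Let $U^-(z)$ and $U^+(z)$ be the vectors $T^-(z)(\eta,1)^{\mathsf T}$ and $T^+(z)^{\mathsf T}(\eta',1)^{\mathsf T}$, each divided by its second component at $v$.

Lemma \ref{apriori} applies to both, by the transposition symmetry. Together with (\ref{conj}) it shows that $U^\pm$ are locally bounded in $L^2$, uniformly in $\eps$. So they converge in distribution, as entire functions, along a sequence $\eps\downarrow0$. We keep the notation $U^\pm=(U_1^\pm,U_2^\pm)$ for the limits, which are independent of each other and of $T$. They have the following properties:
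\begin{equation}\label{Ubound}
\E U_2^\pm(x)=1,\qquad\E|U^\pm(x+iy)|^2\le2\exp\Big(\frac{5\delta Y}2+\frac{\delta x^2}{2Y}\Big)\qquad(x\in\R,\ |y|\le Y).
\end{equation}
By Hurwitz's theorem $U_2^\pm$ has no zeros for $\Im z>0$. The ratio $b^\pm:=U_1^\pm/U_2^\pm$ satisfies $|b^\pm|\le1$ there, and $|b^\pm|=1$ a.e.\ on $\R$. Multiplying $U_1^\pm$ by $e^{i\theta}$ does not change the law of $U^\pm$, because the noise and $\eta,\eta'$ are rotation invariant.

Along this sequence $A_\eps(z)/A_\eps(v)$ converges in distribution to an entire function $\rho$, which in the upper half-plane is
\begin{equation}\label{factor}
\rho(z)=U_2^-(z)U_2^+(z)\,\frac{B(z)}{B(v)},\qquad B(z):=(b^+(z),1)\,T(z)\,(b^-(z),1)^{\mathsf T}.
\end{equation}
We claim that the law of $\rho$ depends only on $Y$ and on the law of $\Lambda_\mu$. In Lemma \ref{secular}(2), the function $\log\frac{\lambda-z}{\lambda-v}$ equals $(v-z)/\lambda+O(\lambda^{-2})$, and its derivative is $O(\lambda^{-2})$. Integrate it by parts against the counting function and use Lemma \ref{secular}(3). The logarithm of the product over $|\lambda_j|>R$ is then $O(R^{-1/2})$ in $L^1$, uniformly in $\eps$. For fixed $R$, the product over $|\lambda_j|\le R$ converges in distribution to the same product over $\Lambda_\mu$. The claim follows.

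Put $\chi(z):=\exp(-\delta z^2/Y)$ and define
\[
J:=\int_\R\E\Big[\overline{(\chi\rho)(x)}\prod_{j=1}^k(\chi\rho)(x+iy_j)^{p_j}\Big]dx,\qquad J_0:=\int_\R\E|(\chi\rho)(x)|^2dx .
\]
The powers are formed with a continuous logarithm in the upper half-plane. Its choice is irrelevant since $\sum p_j=1$. The integrals are finite by (\ref{Ubound}) and the moment bounds for $T$ and $1/B(v)$. By the claim, $J/J_0$ is determined by $\delta,Y,(p_j),(y_j)$ and the law of $\Lambda_\mu$.

\medskip\noindent{\it Step 2: the two ends vary slowly.}
Let $\mathcal U:=\chi\,U^-\otimes U^+$ and $\Xi:=\chi U_2^-U_2^+$. The four components of $\mathcal U$ are $\Xi$, $b^-\Xi$, $b^+\Xi$ and $b^-b^+\Xi$. Put $n(y):=\int_\R\E|\mathcal U(x+iy)|^2dx$. By (\ref{Ubound}),
\[
n(y)\le4e^{7\delta Y}\int e^{-\delta x^2/Y}dx\quad(|y|\le Y),\qquad n(0)\ge4\int e^{-2\delta x^2/Y}dx .
\]
Apply the Paley--Wiener theorem for a strip to the $L^2(\P)$-valued function $\mathcal U$. It gives a probability measure $\varpi$ on $\R$ such that
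\[
\frac{n(y)}{n(0)}=\int e^{-2sy}\varpi(ds),\qquad\frac1{n(0)}\int\E|\mathcal U(x+z)-\mathcal U(x)|^2dx=\int|e^{isz}-1|^2\varpi(ds).
\]
In particular $\int e^{2Y|s|}\varpi(ds)\le3e^{7\delta Y}$. Fix $K\ge\max_jy_j$. For $|z|\le K+1$, the part $|s|>4\delta$ contributes $O(e^{-\delta Y})$ to the last integral, and the remaining part contributes at most $C\delta^2$. Here and below $C$ depends only on $K$.

Let $\widehat\P$ be the probability measure proportional to $|\Xi(x)|^2\,dx\,d\P$, and put
\[
\Delta:=|\Xi(x)|^{-1}\sup_{|z|\le K}|\mathcal U(x+z)-\mathcal U(x)| .
\]
By the mean value inequality on discs of radius $1$,
\begin{equation}\label{flat}
\limsup_{Y\to\infty}\widehat\E\Delta^2\le C\delta^2 .
\end{equation}
Put $d_j^\pm:=b^\pm(x+iy_j)\overline{b^\pm(x)}$. We have
\begin{equation}\label{flat2}
|d_j^\pm-1|\le2\Delta,\qquad\Big|\Xi(x)^{-1}\prod_j\Xi(x+iy_j)^{p_j}-1\Big|\le C\Delta .
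\end{equation}
For the second bound, if $\Delta\le1/2$ the continuous logarithm of $\Xi(x+z)/\Xi(x)$ is the principal one. If $\Delta>1/2$, use that the quotient has modulus at most $1+\Delta$.

\medskip\noindent{\it Step 3: the limit $Y\to\infty$.}
Insert (\ref{factor}) into $J$ and condition on $U^\pm$. By Lemma \ref{far} and the moment bounds for $T$, we may replace $|B(v)|^{-2}$ by $|T_\infty|^{-2}$. The resulting error is at most
\[
o(1)\,|\Xi(x)|\prod_j|\Xi(x+iy_j)|^{p_j},
\]
where $o(1)\to0$ as $Y\to\infty$, uniformly in $x$ and $U^\pm$.

The rotation invariance of $U_1^+$ now allows us to use Lemma \ref{moment}. The logarithm specified there is continuous in $z$, so it is an admissible branch. Put
\[
H(l):=\sum_{j=0}^k\pi_je^{-y_jl},\qquad\Theta_\delta:=\E\prod_{i=1}^nH(l_i),
\]
where $l_i$ are the lengths into which $\mathcal C_\mu$ cuts $I_\delta$. The expectation on the right side of Lemma \ref{moment} differs from $\Theta_\delta$ by at most $\max_j|d_j^--1|+\max_j|d_j^+-1|$. By (\ref{flat}) and (\ref{flat2}),
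\[
J=2\mathcal Z\Big(\int\E|\Xi(x)|^2dx\Big)\big(\Theta_\delta+O(\delta)+o(1)\big).
\]
The constant in $O(\delta)$ depends only on $K$. The same formula holds for $J_0$ with $\Theta_\delta$ replaced by $1$.

Since $H\ge1/2$, the function $\log H$ is Lipschitz, and it vanishes at $0$. Hence $\Theta_\delta=\E\prod_iH(\ell_i)+O(\delta)$. We conclude that for small $\delta$,
\[
\limsup_{Y\to\infty}\Big|\frac J{J_0}-\E\prod_iH(\ell_i)\Big|\le C\delta .
\]
Therefore the law of $\Lambda_\mu$ determines $\E\prod_iH(\ell_i)$.

\medskip\noindent{\it Step 4: conclusion.}
The admissible functions $H$ include
\[
H(l)=1-\sum_{j=1}^kq_j(1-e^{-y_jl}),\qquad q_j\ge0,\quad\sum_jq_j\le\tfrac12 .
\]
As $\sum_i\ell_i=1$, the expectation $\E\prod_iH(\ell_i)$ is an entire function of $(q_j)$. Its coefficient of $q_1\cdots q_k$ is
\[
(-1)^k\,\E\sum_{i_1,\dots,i_k\ {\rm distinct}}\ \prod_{j=1}^k(1-e^{-y_j\ell_{i_j}}).
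\]
Differentiating in the $y_j$ at $0$, we obtain $\E\sum_{\rm distinct}\prod_j\ell_{i_j}^{n_j}$ for all $n_j\ge1$. These numbers give all joint moments of the bounded variables $\sum_i\ell_i^n$, $n\ge1$, which in turn determine the sequence $(\ell_i)$.\qed

\section{Identification of the profile}

\subsection{Proof of Theorem \ref{unique}}

Define the Radon measure $\nu:=2\mu_c+\sum_{\rm atoms}\frac{2w}{1-w}\,\delta$. For a compact interval $I\subset(0,1)$, the law of $\mathcal C_\mu\cap I$ on configurations $\{t_1<\dots<t_n\}$ is
\begin{equation}\label{janossy}
\P(\mathcal C_\mu\cap I=\emptyset)\,\nu(dt_1)\cdots\nu(dt_n).
\end{equation}

\begin{lemma}\label{spacing}
Let $k\ge2$ and $r>0$. Let $f$ be a continuous symmetric function on $[0,1]^k$ which vanishes when some coordinate is less than $r$. Then
\begin{multline*}
\lim_{\eps\downarrow0}\frac{\E[f(\ell_1,\dots,\ell_k);\ \ell_1+\dots+\ell_k>1-\eps]}{\P(\ell_1>1-\eps)}\\
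=\int_{t_1<\dots<t_{k-1}}f(t_1,t_2-t_1,\dots,1-t_{k-1})\,\nu(dt_1)\cdots\nu(dt_{k-1}).
\end{multline*}
\end{lemma}

\begin{proof}
Take $\eps<\min(r/2,1/3)$. Let $s$ be the last point of $\mathcal C_\mu$ in $(0,\eps)$, and $1-s'$ its first point in $(1-\eps,1)$. Put $s=0$ or $s'=0$ if there is no such point. The event $\mathcal B:=\{s+s'<\eps\}$ has positive probability and is independent of $\mathcal C_\mu\cap I_\eps$. Moreover
\[
\{\ell_1>1-\eps\}=\mathcal B\cap\{\mathcal C_\mu\cap I_\eps=\emptyset\}.
\]
On configurations which contribute to the numerator, $\mathcal B$ holds and $\mathcal C_\mu\cap I_\eps$ is a subset of $[r,1-r]$ with at least $k-1$ points.

If there are exactly $k-1$ points, the constraint on the sum is just $\mathcal B$. The arguments of $f$ then differ by at most $\eps$ from those in the integral. By (\ref{janossy}), these configurations give the stated limit.

If there are more points, two of them are less than $\eps$ apart. By (\ref{janossy}), such configurations contribute to the ratio at most
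\[
\|f\|_\infty\,e^{\nu([r,1-r])}\,(\nu\otimes\nu)\{(t,t')\in[r,1-r]^2:\ 0<t'-t<\eps\},
\]
which tends to $0$.
\end{proof}

Let $\nu'$ correspond to $\mu'$. By Theorem \ref{partition}, the integrals in Lemma \ref{spacing} agree for $\nu$ and $\nu'$. The case $k=2$ gives $\nu+\nu^r=\nu'+\nu'^r$. If $\mu'$ has no atoms, then neither has $\nu$, so $\nu=2\mu$. This proves (1).

In cases (2) and (3), it follows that $\nu$ and $\nu'$ have locally bounded densities $g$ and $g_0$, with the same symmetric part $\sigma(t):=g(t)+g(1-t)$. Put
\[
\omega(t):=g(t)-g(1-t),\qquad\omega_0(t):=g_0(t)-g_0(1-t).
\]
Both change sign under $t\mapsto1-t$. For $k=3$, with spacings $x+y+z=1$, the density in Lemma \ref{spacing} is $g(x)g(1-z)$. We have
\[
g(x)g(1-z)+g(z)g(1-x)=\tfrac12\big(\sigma(x)\sigma(z)-\omega(x)\omega(z)\big).
\]
Symmetrizing in $x,y,z$, we get for a.e.\ positive $x,y,z$ with $x+y+z=1$
\begin{equation}\label{triple}
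\omega(x)\omega(y)+\omega(y)\omega(z)+\omega(z)\omega(x)=S(x,y,z),
\end{equation}
where $S$ is the same expression formed with $\omega_0$.

Suppose for the moment that $\omega$ and $\omega_0$ are continuous, so that (\ref{triple}) holds everywhere. The set $\mathcal D:=\{\omega=\omega_0\}$ is closed in $(0,1)$, contains $1/2$, and is invariant under $t\mapsto1-t$. If $2x\in\mathcal D$, then (\ref{triple}) with $y=x$ shows that $\omega(x)$ and $\omega_0(x)$ are both roots of
\begin{equation}\label{quad}
\mathsf x^2-2\omega_0(2x)\,\mathsf x-S(x,x,1-2x)=0 .
\end{equation}
If they must be the same root, then $\mathcal D$ is stable under halving. It then contains all dyadic rationals, and so $\omega=\omega_0$ and $g=g_0$.

In case (3), $\omega$ and $\omega_0$ are continuous and nonincreasing. Both roots in question are at least $\omega_0(2x)$, which is the mean of the two roots of (\ref{quad}). So they coincide, and (3) follows.

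In case (2), $\omega_0(t)=\frac4\beta\big(\frac1t-\frac1{1-t}\big)$, and a direct computation gives
\[
S(x,y,z)=\frac{32}{\beta^2(1-x)(1-y)(1-z)}>0 .
\]
We first show that $\omega$ has a continuous version. Fix $z_0\in(0,1)$ and $\psi\in C_c^\infty(0,1-z_0)$. For a.e.\ $z$ near $z_0$, (\ref{triple}) gives
\[
\omega(z)\int\psi(x)\big(\omega(x)+\omega(1-z-x)\big)dx=\int\psi(x)\big(S-\omega(x)\omega(1-z-x)\big)dx .
\]
Both integrals are continuous in $z$. Suppose the first one vanished at $z_0$ for every $\psi$. Then $\omega(1-z_0-x)=-\omega(x)$ a.e., and the second one would equal $\int\psi\,(S+\omega^2)$ at $z_0$. This is positive for $\psi\ge0$, $\psi\not\equiv0$, which contradicts the boundedness of $\omega$ near $z_0$. So for some $\psi$ we can divide, and $\omega$ has a continuous version near $z_0$.

Now take $z=1/2$ in (\ref{triple}). It gives $\omega(x)\omega(\frac12-x)>0$, so $\omega$ has constant sign on $(0,1/2)$. Replacing $\mu$ by $\mu^r$ if necessary, we may assume that this sign is positive, like that of $\omega_0$. Since $S>0$, equation (\ref{quad}) has only one positive root. Hence $\omega=\omega_0$, which proves (2).\qed

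\subsection{Proof of Theorem \ref{main}}

Sufficiency follows from Theorem \ref{limit}, since both limiting profiles have infinite mass. For necessity, suppose that $\zeta_L\stackrel d\to\Sine$. We show that $\mu_L((0,1))\to\infty$ and that $\mu_L$ is bounded on compact subsets of $(0,1)$. Then every subsequence has a vague limit point $\mu$. By Theorem \ref{limit} we have $\Lambda_\mu\stackrel d=\Sine$, and Theorem \ref{unique}(2) finishes the proof.

\medskip\noindent{\it The total mass diverges.}
Suppose that $\mu_L((0,1))$ is bounded along a subsequence. By (\ref{sturm}), Lemma \ref{diff}(2) and Fatou's lemma, $\E(\Sine((0,\lambda])-\lambda/2\pi)^2$ is then bounded in $\lambda$. This contradicts \cite[Theorem 17]{KVV}, by which $(\Sine([0,\lambda])-\lambda/2\pi)/\sqrt{\log\lambda}$ converges to a nondegenerate Gaussian law.

\medskip\noindent{\it Level repulsion for $\Sine$.}
Let $\alpha$ solve (\ref{SDE}) on $I_\eps$ with $\mu=\frac2\beta\frac{dt}t$ and $\lambda>0$, and use $t$ as the time. Fix $1<p<1+\beta/2$. From $2(1-\cos\alpha)\le\alpha^2$, It\^o's formula and H\"older's inequality,
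\[
\frac d{dt}\|\alpha_t\|_p\le\lambda+\frac{2(p-1)}{\beta t}\|\alpha_t\|_p .
\]
Hence $\|\alpha_t\|_p\le C\lambda$, uniformly in $\eps$. Optional stopping gives $\E(\alpha_t-2\pi)^+\le\lambda\,\P(\alpha_t\ge2\pi)\le C\lambda^{1+p}$. Letting $\eps\downarrow0$, we obtain
\begin{equation}\label{repulsion}
\P\big(\Sine((0,\lambda])\ge2\big)\le C\lambda^{1+p}.
\end{equation}

\medskip\noindent{\it The mass stays bounded in the interior.}
Suppose that $\mu_L(I_\eps)\to\infty$ along a subsequence. Passing to a further subsequence, we find $s_L<t_L$ such that $s_L/L$ and $t_L/L$ tend to the same $r\in(0,1)$, and $\mu_L([s_L/L,t_L/L])\to\infty$.

Fix $0<\lambda<2\pi$ and $K>0$. Apply Proposition \ref{window} to the final part of $[s_L,t_L]$ which has mass $K$. In the limit $d\tau=0$, so $\alpha$ stays between two consecutive multiples of $2\pi$. By It\^o's formula, $e(m):=\E|\sin(\alpha/2)|$ satisfies
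\[
e'=-\E|\sin(\alpha/2)|^3\le-e^3 .
\]
Thus $e(K)\le(2K)^{-1/2}$. Since $K$ is arbitrary, $\alpha_{t_L}(\lambda)-2\pi k_L\to0$ in probability, where $k_L$ is the integer nearest to $\alpha_{t_L}(\lambda)/2\pi$.

Apply Lemma \ref{diff} to the solutions $\ph(\lambda)-2\pi k_L$ and $\ph^{t_L}(\lambda)$. It gives
\[
\alpha_L(\lambda)-2\pi k_L-\alpha_L^{t_L}(\lambda)\to0\quad\text{in probability.}
\]
By Lemma \ref{uniform},
\begin{align*}
\P\big(\zeta_L((0,\lambda])\ge2\big)&=\E\min\Big(1,\Big(\frac{\alpha_L(\lambda)}{2\pi}-1\Big)^+\Big)+o(1)\\
&\ge\E\Big[1_{\{k_L\ge1\}}\min\Big(1,\frac{\alpha_L^{t_L}(\lambda)}{2\pi}\Big)\Big]-o(1).
\end{align*}
Also $\P(k_L\ge1)=\E\min(1,\alpha_{t_L}(\lambda)/2\pi)+o(1)$. Using Lemma \ref{diff}(3) on $[t_L,L]$ and on $[0,t_L]$, we find
\[
\P\big(\Sine((0,\lambda])\ge2\big)\ge r(1-r)\Big(\frac\lambda{2\pi}\Big)^2\Big(1-\frac\lambda{2\pi}\Big)^2 .
\]
For small $\lambda$ this contradicts (\ref{repulsion}).\qed

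\medskip\noindent{\it Proof of Corollary \ref{fixed}.}
The integral condition in (1) says that $\mu_L\to\frac2\beta\frac{dt}t$ vaguely, so it is sufficient. For necessity we must exclude the reflected profile. If it occurred along $L_j$, then
\[
\mu_{2L_j}([\tfrac14,\tfrac12])=\mu_{L_j}([\tfrac12,1))\to\infty,
\]
contrary to Theorem \ref{main} for the sequence $2L_j$.

In (2) the densities of $\mu_{L_j}$ are nonincreasing, which again excludes the reflected profile. For monotone densities, vague convergence to a continuous density is equivalent to pointwise convergence.\qed

\section{Appendix}

Here we prove Lemma \ref{corrector}. Let $\mathcal A:=\mathcal L+2\kappa\partial_\ph$, and let $e_j$ be the eigenfunctions of $-\mathcal L$, with eigenvalues $0=\epsilon_0<\epsilon_1\le\cdots$. On $e_j(x)e^{in\ph}$ the operator $\mathcal A$ acts as multiplication by $-\epsilon_j+2i\kappa n$. Unless $j=n=0$, this number has modulus at least $\min(\epsilon_1,2\kappa)$ and at least $2\kappa|n|$.

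Let $\mathcal R$ be the inverse of $\mathcal A$ on functions of mean zero, extended by $0$ on constants. Then $\mathcal R$ and $\partial_\ph\mathcal R$ are bounded on every Sobolev space $H^s(M\times\mathbf T)$, and both preserve real functions. Choose $s$ so large that $H^s\subset C^2$, and put $V:=\kappa^{-1}F(x)(1-\cos\ph)$. For small $|a|$, the equation
\[
f=a\,\partial_\ph\mathcal R\big[V(1+f)\big]
\]
has a solution $f_a\in H^s$ given by a Neumann series. It is analytic in $a$, and $f_a=O(a)$. Set
\[
h_a:=a\,\mathcal R\big[V(1+f_a)\big],\qquad\Omega(a):=2\kappa-a\int_{M\times\mathbf T}V(1+f_a)\,dx\,\frac{d\ph}{2\pi}.
\]
Then $\partial_\ph h_a=f_a$, and (\ref{poisson}) holds. Finally $\mathcal RV=\kappa^{-1}(G_0-\Re(e^{i\ph}G_\kappa))$, which gives (\ref{hexp}).\qed

\end{document}
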